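\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A level set proof of a uniqueness criterion]
{A level set proof of a uniqueness criterion for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. May proved that, in dimension $d\leq4$, two Leray weak solutions of the
Navier-Stokes equations with the same data coincide if each of them lies in
$L^{\frac{2}{1-r}}([0,T],B_{\infty}^{-r,\infty})$ for some $r\in]0,1[$ or in
$C([0,T],B_{\infty}^{-1,\infty})$. We give a short proof, which is valid in
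every dimension when $r<1$. It consists of a pointwise inequality, read off
from the Duhamel formula, and one estimate on the level sets of $\sqrt{t}\,|u|$.
It uses no paraproduct, refined Sobolev inequality, maximal regularity, local
existence theorem or blow-up criterion.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $d\geq2$ and $0<T<\infty$. The velocity $u$ and the pressure $\varpi$ of a
viscous incompressible fluid filling $\R^{d}$ obey the system
\begin{equation}
\left\{
\begin{array}{l}
\partial_{t}u-\Delta u+\nabla\cdot(u\otimes u)+\nabla\varpi=0,\\
\nabla\cdot u=0,\\
u(0)=u_{0}.
\end{array}
\right.\tag{NS}
\end{equation}
We work with the same solutions as in \cite{May10}.

\begin{definition}
Put $Q_{T}=]0,T[\times\R^{d}$. A weak solution of (NS) on $]0,T[$ is a
divergence free vector field
$u\in L^{2}_{loc}([0,T[\times\R^{d})\cap C([0,T[,S'(\R^{d}))$ with $u(0)=u_{0}$
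which satisfies the first equation in $D'(Q_{T})$ for some distribution
$\varpi$. It is a Leray weak solution if moreover
\[
u\in L^{\infty}([0,T],L^{2}(\R^{d}))\cap L^{2}([0,T],H^{1}(\R^{d})).
\]
No energy inequality is required.
\end{definition}

Such solutions exist for all divergence free data in $L^{2}$ \cite{Ler}.
Criteria for their uniqueness have been given by, among others, J. Serrin
\cite{Ser}, J.-Y. Chemin \cite{Che} and P. Germain \cite{Ger}. The one studied
here involves the following scale of spaces.

\begin{notation}
We put $\mathcal{P}_{r,T}=L^{\frac{2}{1-r}}([0,T],B_{\infty}^{-r,\infty}(\R^{d}))$
for $0<r<1$, and $\mathcal{P}_{1,T}=C([0,T],B_{\infty}^{-1,\infty}(\R^{d}))$.
\end{notation}

Q. Chen, C. Miao and Z. Zhang \cite{CMZ} showed that two Leray weak solutions
$u_{i}\in\mathcal{P}_{r_{i},T}$ with the same data are equal if $r_{1}+r_{2}<1$.
R. May removed this restriction.

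\begin{theorem}[See \cite{May10}, Theorems 1.2 and 1.3]\label{ThMay}
Let $u_{1}\in\mathcal{P}_{r_{1},T}$ and $u_{2}\in\mathcal{P}_{r_{2},T}$, with
$r_{1},r_{2}\in]0,1]$, be Leray weak solutions of (NS) on $]0,T[$ with the same
initial data. Then $u_{1}=u_{2}$ in each of the following cases:
\begin{enumerate}
\item[1)] $d\leq4$;
\item[2)] for $i=1,2$, $u_{i}\in L^{p_{i}}([0,T],L^{q_{i}}(\R^{d}))$ with
$q_{i}\geq d$, $p_{i}\geq\frac{4}{1+r_{i}}$ and $p_{i}>2$.
\end{enumerate}
\end{theorem}

The heart of the matter is to show that $\sqrt{t}\,\|u_{i}(t)\|_{\infty}$ is
bounded and vanishes as $t\to0$. For $r<1$, this is done in \cite{May10} in
three stages: a local uniqueness theorem in Chemin-Lerner spaces, a blow-up
criterion for Kato's solutions, and Besov estimates near $t=0$. The case $r=1$
is taken from P. G. Lemari\'e-Rieusset \cite{Lem07} and from \cite{May09}. The
recent paper \cite{May26} gives a more transparent treatment of $r=1$ in
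dimension three; its tools still include paraproducts, maximal regularity, the
refined Sobolev inequality of \cite{GMO} and Kato's solutions. For three
dimensional solutions which satisfy the energy inequality, A. Cheskidov and
R. Shvydkoy \cite{CS} obtained regularity in the same classes by frequency
localized energy estimates.

We shall estimate $\sqrt{t}\,|u|$ directly, without comparing $u$ with a regular
solution. When $r=1$ we need the condition
\begin{equation}
\text{for almost every }t\in]0,T[,\quad
u(t)\in\bigcup_{d\leq\ell\leq\infty}L^{\ell}(\R^{d}).\tag{H}
\end{equation}

\begin{theorem}\label{ThU}
Let $d\geq2$ and $r_{1},r_{2}\in]0,1]$. Let $u_{1}\in\mathcal{P}_{r_{1},T}$ and
$u_{2}\in\mathcal{P}_{r_{2},T}$ be Leray weak solutions of (NS) on $]0,T[$ with
the same initial data. If $r_{i}=1$, assume that $u_{i}$ satisfies (H). Then
$u_{1}=u_{2}$.
\end{theorem}

This contains the whole of Theorem \ref{ThMay}. Indeed (H) holds in case 1)
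because $H^{1}(\R^{d})\subset L^{d}(\R^{d})$ for $2\leq d\leq4$, and it is part
of the hypothesis in case 2). Theorem \ref{ThU} will follow from a regularity
theorem.

\begin{theorem}\label{ThR}
Let $p>2$, $2\leq q<\infty$ and $r\in]0,1]$, and let
$u\in L^{p}([0,T],L^{q}(\R^{d}))\cap\mathcal{P}_{r,T}$ be a weak solution of
(NS) on $]0,T[$. If $r=1$, assume that $q>2$ and that (H) holds. Then for every
$\eps>0$ there is a constant $C_{\eps}$ such that
\begin{equation}\label{kato}
\|u(t)\|_{\infty}\leq\frac{\eps}{\sqrt{t}}+C_{\eps},\qquad0<t<T.
\end{equation}
In other words, $\sqrt{t}\,\|u(t)\|_{\infty}$ is bounded and tends to $0$ with $t$.
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{May10} has the same conclusion, for $d\leq q<\infty$,
$p\geq\frac{4}{1+r}$ and $p>2$. Theorem \ref{ThR} contains it for all $r<1$,
which is the range proved in \cite{May10}. It also contains the case $r=1$,
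quoted there from other papers, with one exception which we do not prove:
$r=1$ and $d=q=2$. That case is not needed for Theorem \ref{ThMay} or Theorem
\ref{ThU}. It would imply uniqueness in $C([0,T],L^{2}(\R^{2}))$ outside the
energy space, which is a separate endpoint problem; see \cite{Rad,TwoD} for
recent work around it.
\end{remark}

\begin{remark}
Several ideas in the proof are borrowed. Cutting an integral at a scale which
depends on the size of the function goes back to L. I. Hedberg \cite{Hed}; see
\cite{Lem16} for its uses in the Navier-Stokes theory. M. Ledoux \cite{Led}
proves refined Sobolev inequalities by truncating at a level and running the
heat flow for a time tied to that level. Such inequalities are the means by
which a small $B_{\infty}^{-1,\infty}$ norm absorbs the nonlinear term in
\cite{Lem07}. The absorption on level sets is in the spirit of Gehring's lemma
\cite{Geh}. Our contribution is to apply these ideas to the Duhamel formula
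itself, where they give boundedness and the behavior at $t=0$ in one step.
\end{remark}

Section 2 lists the three standard facts on which we rely. Section 3 derives
Theorem \ref{ThU} from Theorem \ref{ThR}, and Section 4 proves Theorem \ref{ThR}.

\section{Preliminaries}

\subsection{Notations}
We abbreviate $L^{p}([0,T],L^{q}(\R^{d}))$ to $L^{p}_{T}L^{q}$. Vectors and
matrices carry their Euclidean norms, so that $|u\otimes v|=|u|\,|v|$.
Convolutions are taken in the space variable. In $A\lesssim B$ the implicit
constant may depend on the solution and on the fixed exponents, but not on the
parameters $h$ and $\mu$ used below.

\subsection{Mild solutions of the Navier-Stokes equations}
Let $\mathbb{P}$ be the Leray projector. The operator
$e^{\sigma\Delta}\mathbb{P}\nabla\cdot$ is the convolution with a kernel
$K_{\sigma}$ which satisfies
\begin{equation}\label{kernel}
\|K_{\sigma}\|_{1}=\kappa\,\sigma^{-1/2},\qquad\sigma>0,
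\end{equation}
where $\kappa$ depends only on $d$ \cite[Chapter 11]{Lem02}.

A weak solution which belongs to $L^{2}_{T}L^{q}$, with $2\leq q<\infty$, is
mild (\cite{FLT}, \cite[Chapter 11]{Lem02}). This means that, in $S'(\R^{d})$,
\begin{equation}\label{duhamel}
u(t)=e^{\tau\Delta}u(t-\tau)-\int_{0}^{\tau}K_{\sigma}*(u\otimes u)(t-\sigma)\,d\sigma,
\qquad0<\tau\leq t<T.
\end{equation}

\subsection{Besov spaces}
For $r>0$, the space $B_{\infty}^{-r,\infty}$ consists of the tempered
distributions $\varphi$ for which
\begin{equation}\label{besov}
\|\varphi\|_{B_{\infty}^{-r,\infty}}\equiv
\sup_{0<\tau\leq T}\tau^{r/2}\|e^{\tau\Delta}\varphi\|_{\infty}<\infty,
\end{equation}
and this norm is equivalent to the usual one \cite[Chapter 5]{Lem02}. It is the
only norm on $B_{\infty}^{-r,\infty}$ that we shall use.

\section{Proof of Theorem \ref{ThU}}

Let $q=2+\frac{4}{d}$. By the Gagliardo-Nirenberg inequality
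$\|\varphi\|_{q}^{q}\leq C\|\varphi\|_{2}^{4/d}\|\nabla\varphi\|_{2}^{2}$, every
Leray weak solution is in $L^{q}_{T}L^{q}$. Since $q>2$, Theorem \ref{ThR}
applies to $u_{1}$ and $u_{2}$. Thus, for every $\eps>0$, we have
$\|u_{1}(s)\|_{\infty}+\|u_{2}(s)\|_{\infty}\leq\eps s^{-1/2}+C_{\eps}$.

We conclude by a classical argument, as in \cite[Section 3]{May10}. Let
$w=u_{1}-u_{2}$, so that
$u_{1}\otimes u_{1}-u_{2}\otimes u_{2}=u_{1}\otimes w+w\otimes u_{2}$. By
(\ref{kernel}) and (\ref{duhamel}) with $\tau=t$,
\[
\|w(t)\|_{2}\leq\kappa\int_{0}^{t}
\Big(\frac{\eps}{\sqrt{s}}+C_{\eps}\Big)\|w(s)\|_{2}\,\frac{ds}{\sqrt{t-s}}.
\]
For $L>0$, the finite number
$M=\operatorname{ess\,sup}_{0<t<T}e^{-Lt}\|w(t)\|_{2}$ therefore satisfies
\[
M\leq\kappa\big(\pi\eps+C_{\eps}\sqrt{\pi/L}\,\big)M.
\]
Taking $\eps$ small and then $L$ large gives $M=0$. \qed

\section{Proof of Theorem \ref{ThR}}

Let $u$ be as in Theorem \ref{ThR}, and put
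\[
f(t,x)=\sqrt{t}\,|u(t,x)|,\qquad g_{h}=f^{2}\,1_{\{f>h\}}\quad(h>0).
\]
For $0<\mu\leq\frac12$ and a measurable function $G\geq0$ on $Q_{T}$, define
\begin{align*}
\beta_{\mu}(t)&=\frac{1}{\mu^{2}}\int_{0}^{\mu^{2}}
\sqrt{t}\,\big\|e^{\theta t\Delta}u((1-\theta)t)\big\|_{\infty}\,d\theta,\\
A_{\mu}G(t)&=\int_{0}^{\mu^{2}}
\sqrt{t}\,|K_{\theta t}|*G((1-\theta)t)\,\frac{d\theta}{1-\theta}.
\end{align*}
The operator $A_{\mu}$ is linear and order preserving. We have
$\|\sqrt{t}\,K_{\theta t}\|_{1}=\kappa\theta^{-1/2}$ and
$\int_{0}^{\mu^{2}}\theta^{-1/2}(1-\theta)^{-2}d\theta\leq4\mu$. So Young's
inequality and the change of variable $t\mapsto(1-\theta)t$ give, for
$1\leq m\leq\infty$ and $0<S\leq T$,
\begin{equation}\label{young}
A_{\mu}1\leq4\kappa\mu,\qquad
\|A_{\mu}G\|_{L^{1}_{S}L^{m}}\leq4\kappa\mu\,\|G\|_{L^{1}_{S}L^{m}}.
\end{equation}

The first proposition is the only place where the equation is used.

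\begin{proposition}\label{PrA}
\begin{enumerate}
\item[1)] For every $\mu\in]0,\frac12]$, we have
$f\leq\beta_{\mu}+A_{\mu}(f^{2})$ almost everywhere in $Q_{T}$.
\item[2)] For every $\eps>0$ there is $\delta>0$ such that
$\beta_{\mu}(t)\leq\eps/\mu$ whenever $\mu^{2}t\leq\delta$.
\end{enumerate}
\end{proposition}

The second one turns these inequalities into a uniform bound, provided that
the tails $g_{h}$ decay like some power of $h$.

\begin{proposition}\label{PrB}
Let $0<S\leq T$, $1\leq m\leq\infty$ and $\eta>0$, and suppose that
\begin{equation}\label{tail}
\sup_{h>0}h^{\eta}\|g_{h}\|_{L^{1}_{S}L^{m}}<\infty.
\end{equation}
Let $0<128\kappa\eps<1-2^{-\eta}$ and $0<\mu_{0}\leq\frac12$. Suppose that, for
every $\mu\in]0,\mu_{0}]$,
\begin{equation}\label{split}
f\leq\frac{\eps}{\mu}+A_{\mu}(f^{2})\quad\text{almost everywhere in }Q_{S}.
\end{equation}
Then $f\leq4\eps/\mu_{0}$ almost everywhere in $Q_{S}$.
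\end{proposition}

The third one serves only for the endpoint $q=2$ of Theorem \ref{ThR}. It is
not needed for Theorem \ref{ThU}.

\begin{proposition}\label{PrC}
If $q=2$ and $r<1$, then (\ref{tail}) holds with $S=T$, $m=1$ and some $\eta>0$.
\end{proposition}

We first deduce the theorem from these statements.

\begin{proof}[Proof of Theorem \ref{ThR}]
If $q>2$, put $\eta=\min(p,q)-2>0$ and $m=q/(2+\eta)\geq1$. Then
$g_{h}\leq h^{-\eta}f^{2+\eta}$ and $f^{2+\eta}\in L^{1}_{T}L^{m}$, so
(\ref{tail}) holds for every $S\leq T$. If $q=2$, the same is true by
Proposition \ref{PrC}.

Let $0<128\kappa\eps<1-2^{-\eta}$, and let $\delta$ be given by Proposition
\ref{PrA}. For $0<S\leq T$, that proposition yields (\ref{split}) with
$\mu_{0}=\min(\frac12,\sqrt{\delta/S})$. By Proposition \ref{PrB},
\[
\sqrt{t}\,\|u(t)\|_{\infty}\leq4\eps\max\big(2,\sqrt{S/\delta}\,\big)
\]
for almost every $t\in]0,S[$. Since $u$ is continuous with values in $S'(\R^d)$,
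the left side is lower semicontinuous, so the bound holds for every $t\in]0,S[$.
Letting $S$ decrease to $t$, we obtain
\[
\|u(t)\|_{\infty}\leq\frac{8\eps}{\sqrt{t}}+\frac{4\eps}{\sqrt{\delta}},\qquad0<t<T.
\]
As $\eps$ is arbitrarily small, this is (\ref{kato}).
\end{proof}

\subsection{Proof of Proposition \ref{PrA}}
1) By (\ref{young}), $A_{\mu}(f^{2})(t)\in L^{q/2}$ for almost every $t$. Fix
such a $t$. Choose $\theta_{0}\in]0,\mu^{2}[$ at which the integrand defining
$\beta_{\mu}(t)$ does not exceed its mean value, and multiply (\ref{duhamel}),
written with $\tau=\theta_{0}t$, by $\sqrt{t}$. The first term on the right is
bounded by $\beta_{\mu}(t)$. In the second one, put $\sigma=\theta t$ and use
\[
|u\otimes u|((1-\theta)t)=\frac{f^{2}((1-\theta)t)}{(1-\theta)t}.
\]
The integral converges absolutely for almost every $x$, and this term is bounded
by $A_{\mu}(f^{2})(t)$.

2) With $\lambda=\mu^{2}t$, we have
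\begin{equation}\label{mean}
\mu\,\beta_{\mu}(t)=\frac{1}{\sqrt{\lambda}}\int_{0}^{\lambda}
\|e^{\tau\Delta}u(t-\tau)\|_{\infty}\,d\tau.
\end{equation}
We must show that this tends to $0$ with $\lambda$, uniformly in $t$.

Let $r<1$ and $b(s)=\|u(s)\|_{B_{\infty}^{-r,\infty}}$. By (\ref{besov}) and
H\"older's inequality, (\ref{mean}) is at most
\[
\frac{1}{\sqrt{\lambda}}\int_{0}^{\lambda}\tau^{-r/2}b(t-\tau)\,d\tau
\leq2\,\|b\|_{L^{\frac{2}{1-r}}([t-\lambda,t])},
\]
and the absolute continuity of the integral gives the claim.

Let $r=1$ and $\phi_{\tau}(s)=\sqrt{\tau}\,\|e^{\tau\Delta}u(s)\|_{\infty}$. Then
(\ref{mean}) is at most $2\sup_{\tau\leq\lambda}\sup_{s}\phi_{\tau}(s)$. By
(\ref{besov}),
$|\phi_{\tau}(s)-\phi_{\tau}(s')|\leq\|u(s)-u(s')\|_{B_{\infty}^{-1,\infty}}$,
so the family $(\phi_{\tau})_{0<\tau\leq T}$ is equicontinuous on $[0,T]$. If
$u(s)\in L^{\ell}$ with $\ell\geq d$, then for every $R>0$
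\[
\phi_{\tau}(s)\leq C\,\|u(s)1_{\{|u(s)|>R\}}\|_{d}+R\sqrt{\tau},
\]
and the first term vanishes as $R\to\infty$. By (H), $\phi_{\tau}$ thus tends to
$0$ as $\tau\to0$ on a dense subset of $[0,T]$. By equicontinuity, the
convergence is uniform. \qed

\subsection{Proof of Proposition \ref{PrB}}
Write $\|\cdot\|$ for the norm of $L^{1}_{S}L^{m}$ and put $h_{0}=4\eps/\mu_{0}$.
Given $h\geq h_{0}$, we apply (\ref{split}) with $\mu=4\eps/h$. Since
$f^{2}\leq h^{2}+g_{h}$ and $16\kappa\eps\leq\frac14$, the first inequality of
(\ref{young}) gives
\[
f\leq\frac{h}{4}+16\kappa\eps h+A_{\mu}g_{h}\leq\frac{h}{2}+A_{\mu}g_{h}.
\]
On the set $\{h<f\leq2h\}$ we therefore have $A_{\mu}g_{h}\geq h/2$, hence
$f^{2}\leq4h^{2}\leq8h\,A_{\mu}g_{h}$. It follows that, almost everywhere in $Q_{S}$,
\[
g_{h}\leq g_{2h}+8h\,A_{\mu}g_{h}.
\]
The second inequality of (\ref{young}) now yields
\[
\|g_{h}\|\leq\|g_{2h}\|+128\kappa\eps\,\|g_{h}\|,\qquad h\geq h_{0}.
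\]
The number $N=\sup_{h\geq h_{0}}h^{\eta}\|g_{h}\|$ is finite by (\ref{tail}), and
we have just shown that $N\leq(2^{-\eta}+128\kappa\eps)N$. So $N=0$, and in
particular $g_{h_{0}}=0$. \qed

\subsection{Proof of Proposition \ref{PrC}}
The function $b(s)=\|u(s)\|_{B_{\infty}^{-r,\infty}}$ is integrable, so
(\ref{besov}) gives
\[
\int_{0}^{T}\beta_{\mu}(t)\,dt\leq\frac{1}{\mu^{2}}\int_{0}^{\mu^{2}}\theta^{-\frac r2}
\int_{0}^{T}t^{\frac{1-r}{2}}\,b((1-\theta)t)\,dt\,d\theta\lesssim\mu^{-r}.
\]
Fix $a\in]1,\frac1r[$. For $h\geq2$, take $\mu=h^{-a}$ and
$E=\{t:\beta_{\mu}(t)>h/2\}$. By Chebyshev's inequality, $|E|\lesssim h^{ar-1}$.
For $t\notin E$, Proposition \ref{PrA} gives $f\leq h/2+A_{\mu}(f^{2})$, so that
$f^{2}\leq8h\,A_{\mu}(f^{2})$ wherever $h<f\leq2h$. We use (\ref{young}) for these
times and H\"older's inequality for $t\in E$:
\[
\iint_{\{h<f\leq2h\}}f^{2}\,dx\,dt\leq32\kappa\,h^{1-a}\|f\|_{L^{2}_{T}L^{2}}^{2}
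+|E|^{1-\frac2p}\|f\|_{L^{p}_{T}L^{2}}^{2}\lesssim h^{-\eta},
\]
where $\eta=\min\big(a-1,(1-ar)(1-\frac2p)\big)>0$. Summing over the levels
$h,2h,4h,\dots$, we get $\|g_{h}\|_{L^{1}_{T}L^{1}}\lesssim h^{-\eta}$ for
$h\geq2$. For $h<2$ it is enough to note that $g_{h}\leq f^{2}\in L^{1}_{T}L^{1}$.
\qed

\end{document}
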